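\documentclass[10pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{observation}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\re}{\mathord{\upharpoonright}}
\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\emp}{\langle\rangle}
\newcommand{\lex}{<_{\mathrm{lex}}}
\DeclareMathOperator{\BRD}{BRD}

\title[Chains in the pseudotree and variable words]
{Big Ramsey degrees of chains in the two-branching pseudotree via variable words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chodounsk\'y, Dobrinen, and Weinert
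that the big Ramsey degree of a finite chain in the two-branching pseudotree
is finite and at most the number of its diaries. Points are coded by ternary
words, and the digit recording a change of ray is treated as a variable. One
application of a form of Carlson's theorem on variable words, whose proof is
included, then replaces the amalgamation, Halpern--L\"auchli, forcing, and
fusion arguments of the original proof. A separate argument shows that our
bound is attained.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns colorings of finite chains in $\Psi$, the Fra\"iss\'e limit
of the finite binary meet-trees. Its purpose is to simplify the proof, due to
Chodounsk\'y, Dobrinen, and Weinert \cite{CDW}, that these chains have finite
big Ramsey degrees, with no loss in the bound.

\begin{defn}[\cite{KPT}]
Let $\mathbf{A}$ be a finite substructure of $\mathbf{S}$. The \emph{big Ramsey
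degree} $\BRD(\mathbf{A},\mathbf{S})$ is the least $d$ such that every finite
coloring of the copies of $\mathbf{A}$ in $\mathbf{S}$ takes at most $d$ values
inside some copy of $\mathbf{S}$. It is $\infty$ when there is no such $d$.
\end{defn}

Laver showed that the degrees of the rationals are finite, and Devlin
\cite{Devlin} computed them; see \cite{HZ} for later developments. The question
for pseudotrees grew out of Kwiatkowska's work on Wa\.zewski dendrites
\cite{Kw}. Chodounsk\'y, Eskew, and Weinert \cite{CEW} proved that in $\Psi$ a
point has degree one, a two-element chain has degree at least seven, and a
substructure containing incomparable points has infinite degree. Chains are
covered by the following result, in which $\delta_n$ is the number of
\emph{diaries} of size $n$ (Definition \ref{def.diary}).

\begin{thm}[Main Theorem; Chodounsk\'y, Dobrinen, and Weinert, \cite{CDW}]
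\label{thm.main}
If $\mathbf{C}$ is an $n$-element chain in $\Psi$, then
$\BRD(\mathbf{C},\Psi)\le\delta_n<\infty$.
\end{thm}

The proof in \cite{CDW} works in a space of coding trees of $1$-types. It
establishes amalgamation lemmas, applies the Halpern--L\"auchli Theorem
infinitely often, homogenizes over different rays by forcing and the
Erd\H{o}s--Rado Theorem, and then runs a fusion for each level of a diary.

Our proof needs none of these steps. We identify $\Psi$ with the set of all
finite words in the digits $0,1,2$, where $0$ and $2$ move up and down a ray and
$1$ starts a new ray. An embedding may insert $0$'s and $2$'s freely, but it
should insert $1$'s only where there already is a $1$. Substitution into
variable words behaves in just this way \emph{if the digit $1$ is taken to be
the variable}. In a suitable copy of $\Psi$, every chain arises from its diary
by such a substitution, so the Main Theorem follows from a single coloring of
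tuples of variable words. We prove the required partition theorem in full, from
the textbook facts about idempotent ultrafilters.

The meaning of the three digits, the diaries, and the use of an almost
antichain all come from \cite{CDW}. The partition theorem is a variant of one of
Carlson \cite{Carlson}, and its proof follows the standard method of
\cite{FK,BBH}. Parameter words were brought to big Ramsey degrees by Hubi\v{c}ka
\cite{Hubicka}. Our letters are rules for extending nodes, an idea related to the
successor operations of \cite{Successor} and to the known connection between
the Carlson--Simpson and Halpern--L\"auchli Theorems \cite{CS}. For the rationals
and the Rado graph, Todorcevic and Unger \cite{TU} have recently replaced forcing
by a different method, based on dense matrices. To our knowledge, the treatment
of a change of ray as a variable and the resulting Lemma \ref{lem.factor} are
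new.

Section \ref{sec.coding} describes the coding of $\Psi$. Section
\ref{sec.diaries} defines diaries and gives the plan of the proof. Section
\ref{sec.ramsey} contains the Ramsey theory, and Section \ref{sec.main} deduces
the Main Theorem. We end by showing that the bound $\delta_n$ is exact, a point
which \cite{CDW} defers to later work when $n>2$. This last part is not used in
the proof of the Main Theorem.

\section{A coding tree for $\Psi$}\label{sec.coding}

This section presents $\Psi$ as a set of words and gives a criterion for a map
on words to be an embedding.

\begin{defn}
A \emph{pseudotree} is a partial order $\preceq$ with a meet operation $\wedge$,
in which the predecessors of any point form a chain. The \emph{cones} at $x$ are
the classes of $\{y:x\prec y\}$ under the equivalence relation
$x\prec y\wedge y'$. The structure $\Psi$ is the countable pseudotree, unique up
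to isomorphism, in which every point has exactly two cones and has its strict
predecessors ordered like $\bQ$ (see Section 2 of \cite{CDW} or of \cite{CEW}).
An \emph{embedding} is an injection preserving $\wedge$.
\end{defn}

Let $\bT=\{0,1,2\}^{<\om}$, with root $\emp$. We write $st$ for concatenation,
$s\sse t$ when $s$ is an initial segment of $t$, and $t(m)$ for the digit of $t$
in position $m\ge0$. An extension of a node is \emph{straight} if it adds only
$0$'s and $2$'s. We write $s\lex t$ if $s$ and $t$ are $\sse$-incomparable and
$s$ has the smaller digit where they first differ.

A \emph{syllable} is a word $u1$ with $u\in\{0,2\}^{<\om}$. For syllables, let
$\sigma<\tau$ mean $\tau\lex\sigma$. This is the usual order of type $\bQ$ on a
binary tree. For $x\in\bT$, the word $x1$ factors uniquely into syllables. Given
$x1=\sigma_0\cdots\sigma_k$ and $y1=\tau_0\cdots\tau_l$, define
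\begin{equation}\label{eq.order}
x\preceq y\iff k\le l,\quad \sigma_i=\tau_i\text{ for all }i<k,\quad
\text{and }\sigma_k\le\tau_k .
\end{equation}
The points sharing all but their last syllable form a \emph{ray}.

Meets exist: if neither list of syllables extends the other and they first
differ at $j$, then $x\wedge y$ has syllables
$\sigma_0,\dots,\sigma_{j-1},\min(\sigma_j,\tau_j)$. The strict predecessors of
$x$ form $k$ copies of $\bQ\cap(-\infty,0]$ followed by a copy of $\bQ$, so they
are ordered like $\bQ$. There are two cones at $x$: one consists of the $y$ with
$x1\sse y$, and the other of the $y\succ x$ with $\tau_k>\sigma_k$. Hence we may
take $\Psi=(\bT,\preceq,\wedge)$. In terms of digits, meets are found as follows.

\begin{observation}\label{obs.meet}
After possibly being interchanged, distinct $x,y\in\bT$ satisfy one of the
following.
\begin{enumerate}
\item[(M1)] $x1\sse y$. Then $x\wedge y=x$.
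\item[(M2)] $ta\sse x1$ and $tb\sse y1$ for some node $t$ and digits $a>b$. Then
$x\wedge y$ is the unique straight extension $z$ of $t$ with $z1\sse x1$.
\end{enumerate}
\end{observation}

\begin{lem}\label{lem.emb}
Let $F,G:\bT\to\bT$. Suppose that for each $t$ there are
$u,u_0,u_2\in\{0,2\}^{<\om}$ with $u_0\lex u1\lex u_2$ and
\[
F(t)=G(t)u,\qquad G(t0)=G(t)u_0,\qquad G(t1)\supseteq F(t)1,\qquad
G(t2)=G(t)u_2 .
\]
Then $F$ is an embedding of $\Psi$ into itself.
\end{lem}

\begin{proof}
The map $G$ preserves $\sse$, so $t1\sse x$ implies
$F(t)1\sse G(t1)\sse G(x)\sse F(x)$. Thus $F$ preserves (M1), and $t1\sse x1$
implies $F(t)1\sse F(x)1$.

Let $x,y,t,a,b,z$ be as in (M2), take $u,u_0,u_2$ for this $t$, and put
$u_1=u1$. Then $G(t)u_a\sse F(x)1$ and $G(t)u_b\sse F(y)1$, with $u_b\lex u_a$.
So $F(x),F(y)$ satisfy (M2) at a node $t'$, which is a straight extension of
$G(t)$ because $u_a$ has no $1$ before its last digit. As $z$ is a straight
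extension of $t$, the node $F(z)$ is a straight extension of $G(t)$; also
$F(z)1\sse F(x)1$. Hence $F(z)$ is a straight extension of $t'$, and
$F(z)=F(x)\wedge F(y)$. In both cases $F(x)\ne F(y)$.
\end{proof}

\section{Diaries and plan of the proof}\label{sec.diaries}

\subsection{Diaries}

For $X\sse\bT$, let $\widehat X$ be the tree of initial segments of members of
$X$. A node $t\in\widehat X$ is \emph{active} if $t\in X$, $t1\in\widehat X$, or
$t2\in\widehat X$. Any other node $t$ has $t0$ as its only immediate successor.
We name four types of active node, according to their immediate successors in
$\widehat X$:
\begin{enumerate}
\item[(a)] $t\notin X$, with exactly the successors $t0$ and $t2$;
\item[(b)] $t\in X$, with no successor;
\item[(c)] $t\in X$, with the single successor $t1$;
\item[(d)] $t\notin X$, with the single successor $t1$.
\end{enumerate}
A level with just one active node is given the type of that node, if it has one.

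\begin{defn}[Diaries]\label{def.diary}
A finite nonempty set $D\sse\bT$ is a \emph{diary} if
\begin{enumerate}
\item every level of $\widehat D$ has exactly one active node, and it is of one
of the types (a)--(d);
\item all nodes of types (c) and (d) lie on the leftmost branch of $\widehat D$;
\item every level of type (d) directly follows a level of type (a) or (b).
\end{enumerate}
The number of diaries with $n$ elements is denoted by $\delta_n$.
\end{defn}

The trees $\widehat D$, with the members of $D$ as coding nodes, are those
diaries of \cite[Definition 3.3]{CDW} in which every non-critical node continues
by $0$. So $\delta_n$ is at most the number of diaries defined there.

\begin{observation}\label{obs.finite}
If $D$ is a diary with $n$ elements, then $\widehat D$ has fewer than $4n$
levels. In particular, $\delta_n<\infty$.
\end{observation}

Indeed, $n$ levels have type (b) or (c) and at most $n-1$ have type (a), so by
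(3) at most $2n-1$ have type (d).

We attach diaries to chains in the following kind of set, a version of the
almost antichains of \cite{CDW}.

\begin{defn}
A set $X\sse\bT$ is \emph{sparse} if
\begin{enumerate}
\item[(S1)] every member of $X$ begins with $1$;
\item[(S2)] every level of $\widehat X$ has at most one active node;
\item[(S3)] if $t\in X$ or $t1\in\widehat X$, then $t0,t2\notin\widehat X$.
\end{enumerate}
\end{defn}

Subsets of sparse sets are sparse. Let $C$ be a finite nonempty sparse chain.
The root of $\widehat C$ has type (d), its splitting nodes have type (a), and
the members of $C$ have type (b) or (c). Define the \emph{critical levels}
$0=\ell_0<\dots<\ell_h$ of $C$ as follows. If $\ell_i$ has type (a) or (b), then
$\ell_{i+1}$ is the next level having one of the types (a)--(d). If $\ell_i$ has
type (c) or (d), then $\ell_{i+1}$ is the next level having one of the types
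(a)--(c). The process ends at the top level $\ell_h$. For $t\in\widehat C$ of
length $\ell_j$, $j\ge1$, put
\[
\pi(t)=t(\ell_1)\,t(\ell_2)\cdots t(\ell_{j-1}),
\qquad\text{and let}\qquad D(C)=\pi[C].
\]
For example, $C=\{102000,\,10012102\}$ has critical levels $0,2,3,6,8$, and
$D(C)=\{20,\,010\}$.

\begin{lem}\label{lem.diary}
Let $C$ be a sparse chain with $n$ elements.
\begin{enumerate}
\item[(i)] $D(C)$ is a diary with $n$ elements, and $h<4n$.
\item[(ii)] If $\ell_i<m<\ell_{i+1}$ and some member of $C$ has the digit $1$ in
position $m$, then $x(m)=x(\ell_i)$ for every $x\in C$ with $|x|>m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be the $\preceq$-largest member of $C$. By \eqref{eq.order},
$t1\in\widehat C$ implies $t1\sse z$, so all nodes of types (c) and (d) lie on
$z$. For any other $x\in C$, either $x1\sse z$ or $z1\lex x1$. In the latter
case (S3) shows that the first differing digits are $0$ in $z$ and $2$ in $x$.
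Thus $z$ is the end of the leftmost branch of $\widehat C$.

(i) Nodes of $\widehat C$ split, or belong to $C$, only on the levels
$\ell_1,\dots,\ell_h$. Hence $\pi$ is an isomorphism from the tree of nodes on
these levels onto $\widehat{D(C)}$, and it preserves the digits by which a node
can be continued. So it preserves active nodes, types, and the leftmost branch.
Now (1) and (3) of Definition \ref{def.diary} follow from (S2) and the choice of
the $\ell_i$, and (2) from the previous paragraph. As $\widehat{D(C)}$ has $h$
levels, $h<4n$.

(ii) Level $m$ has type (d) but is not critical, so level $\ell_i$ has type (c)
or (d). The active nodes of both levels therefore lie on $z$, and
$z(\ell_i)=z(m)=1$. If $x\re\ell_i=z\re\ell_i$, then $x(\ell_i)=x(m)=1$, because
no node splits on the levels $\ell_i,\dots,m$. Otherwise neither $x\re\ell_i$
nor $x\re m$ is active, and $x(\ell_i)=x(m)=0$.
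\end{proof}

\subsection{Plan of the proof}

Given Observation \ref{obs.finite}, two statements remain to be proved.
\begin{enumerate}
\item[I.] After an embedding is applied, the color of a sparse chain depends
only on its diary (Theorem \ref{thm.diaries}).
\item[II.] Some copy of $\Psi$ is sparse (Lemma \ref{lem.sparse}).
\end{enumerate}
For I., we describe all the levels in an interval $[\ell_i,\ell_{i+1})$ by one
variable word. By Lemma \ref{lem.diary}(ii), each position in which a $1$ occurs
repeats position $\ell_i$, so it can be represented by the variable. Every other
position after $\ell_i$ is represented by a letter, which tells each branch
whether to continue by $0$ or by $2$. Statement II.\ is proved by an explicit
formula.

\section{A Hales--Jewett variant and a Ramsey theorem for diaries}
\label{sec.ramsey}

\subsection{A Hales--Jewett variant}

Let $L$ be the union of nonempty finite alphabets $L_0\sse L_1\sse\cdots$, and
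let the symbol $1\notin L$ serve as a variable. A \emph{variable word} is a
finite word $w$ over $L\cup\{1\}$ in which $1$ occurs. For
$\lambda\in L\cup\{1\}$, the word $w[\lambda]$ is obtained by replacing every $1$
in $w$ by $\lambda$.

\begin{defn}\label{def.red}
Let $\bw=\langle w_m:m<\om\rangle$ be a sequence of variable words, and put
$N_m=|w_0|+\dots+|w_{m-1}|$. A \emph{$k$-reduction} of $\bw$ is a tuple
$(v_0,\dots,v_{k-1})$ of concatenations
\[
v_i=\prod_{\ell_i\le m<\ell_{i+1}}w_m[\lambda_m],
\]
where $0=\ell_0<\dots<\ell_k$, each $\lambda_m$ is in $L_{N_m}\cup\{1\}$, and
$\lambda_{\ell_i}=1$ for all $i<k$. We say that it \emph{ends at} $\ell_k-1$.
\end{defn}

The next theorem is a form of Carlson's infinite Hales--Jewett Theorem
\cite{Carlson}; compare \cite[Theorem 4.21]{Todorcevic}. Its proof uses the
following standard facts \cite[Chapters 1, 2, and 4]{HS}. For a semigroup $S$,
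write $s^{-1}B=\{s':ss'\in B\}$. The set $\beta S$ of ultrafilters on $S$ is a
semigroup under
\[
B\in pq\iff\{s:s^{-1}B\in q\}\in p,
\]
and semigroup homomorphisms induce homomorphisms on ultrafilters. Order the
idempotents of $\beta S$ by $q\le p$ iff $q=pq=qp$. Idempotents exist, below each
one there is a minimal one, and a minimal one belongs to every two-sided ideal
of $\beta S$.

\begin{thm}\label{thm.words}
Let $k\ge1$, and let $\gamma$ be a finite coloring of the $k$-tuples of variable
words. Then there is a sequence $\bw$ all of whose $k$-reductions have the same
color.
\end{thm}

\begin{proof}
Let $S$ be the semigroup of nonempty words over $L\cup\{1\}$, let $V$ be its
ideal of variable words, and let $W=S\setminus V$. Take a minimal idempotent $p$
of $\beta W$ and a minimal idempotent $q\le p$ of $\beta S$. Since $\beta V$ is
an ideal, $V\in q$. For $\lambda\in L$, the map $w\mapsto w[\lambda]$ is a
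homomorphism $S\to W$ fixing $W$ pointwise. It sends $q$ to an idempotent of
$\beta W$ below $p$, that is, to $p$. Hence
\begin{equation}\label{eq.subst}
\{w:w[\lambda]\in E\}\in q\qquad\text{for all }E\in p\cap q
\text{ and }\lambda\in L\cup\{1\}.
\end{equation}

For $B\sse S$, let $B^*=\{v\in B:v^{-1}B\in p\cap q\}$. If $B\in q$ then
$B^*\in q$, since $qp=qq=q$. If $B\in p\cap q$ then also $B^*\in p$, since
$pp=p$ and $pq=q$. As $v^{-1}B^*=(v^{-1}B)^*$, it follows that
\begin{equation}\label{eq.star}
v^{-1}B^*\in p\cap q\qquad\text{for all }v\in B^*.
\end{equation}

Extend $\gamma$ to shorter tuples by downward recursion, letting $\gamma(\bv)$
be the value of $\gamma(\bv,v)$ for $q$-almost all $v$. Let $\varepsilon$ be the
color of the empty tuple, and put
$B_{\bv}=\{v\in V:\gamma(\bv,v)=\varepsilon\}$. Call a tuple $(\bv,v)$ of length
at most $k$ \emph{good} if $v\in B_{\bv}^*$. Good tuples have color
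$\varepsilon$.

We choose the $w_m\in V$ so that all reductions of length at most $k$ are good.
Take $w_0\in B_{\emp}^*$. For $m>0$, a reduction ending at $m$ has the form
\[
(\bv,v,w_m)\qquad\text{or}\qquad(\bv,\,v\,w_m[\lambda]),
\]
where $(\bv,v)$ is a reduction ending at $m-1$, hence good, and
$\lambda\in L_{N_m}\cup\{1\}$. The first is good for $q$-almost all $w_m$,
because $\gamma(\bv,v)=\varepsilon$ gives $B_{(\bv,v)}\in q$. So is the second,
by \eqref{eq.star} and \eqref{eq.subst}. There are only finitely many such
requirements, so some $w_m$ meets them all.
\end{proof}

\subsection{A Ramsey theorem for diaries}

From now on the letters are the finite subsets of $\bT$, and $L_N$ consists of
the sets of nodes of length at most $N$. For $t\in\bT$ and $\lambda\in L$, define
\[
t\cdot1=t1,\qquad
t\cdot\lambda=
\begin{cases}
t2&\text{if $s\sse t$ for some $s\in\lambda$,}\\
t0&\text{otherwise.}
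\end{cases}
\]
A word over $L\cup\{1\}$ acts on $t$ one symbol at a time, from left to right.
We denote the letters $\emptyset$ and $\{\emp\}$ by $0$ and $2$, so that
$t\cdot a=ta$ for each digit $a$.

Let $w^\circ$ be the part of a variable word $w$ before its first $1$. For a
sequence $\bw$ of variable words and a node $t$ of length $m$, put
\[
G_{\bw}(t)=\emp\cdot w_0[t(0)]\cdots w_{m-1}[t(m-1)],\qquad
F_{\bw}(t)=G_{\bw}(t)\cdot w_m^\circ .
\]
These formulas also make sense for a $k$-tuple $\bw$, provided $m<k$. The node
$F_{\bw}(t)$ is a straight extension of $G_{\bw}(t)$. The node $G_{\bw}(ta)$
extends $F_{\bw}(t)a$, and this extension is straight unless $a=1$. So for
infinite $\bw$, the map $G_{\bw}$ sends level $m$ injectively into level $N_m$,
and $F_{\bw}$ is an embedding by Lemma \ref{lem.emb}.

For a diary $D$, write $1D=\{1d:d\in D\}$.

\begin{lem}\label{lem.factor}
Let $\bw$ be an infinite sequence of variable words, and let $C$ be a sparse
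chain with $n$ elements. Then $F_{\bw}[C]=F_{\bv}[1D(C)]$ for some
$4n$-reduction $\bv$ of $\bw$.
\end{lem}

\begin{proof}
Continue the list $\ell_0<\dots<\ell_h$ of critical levels of $C$ by consecutive
integers up to $\ell_{4n}$. For $m<\ell_{4n}$, let $\lambda_m=1$ if $m$ is one of
the $\ell_i$, or if some member of $C$ has the digit $1$ in position $m$.
Otherwise let
\[
\lambda_m=\{G_{\bw}(t):|t|=m\text{ and }t2\in\widehat C\}\in L_{N_m}.
\]
Let $\bv$ be the reduction given by these data. Fix $x\in C$, say with
$|x|=\ell_j$. We claim that for $i<j$ and $\ell_i\le m<\ell_{i+1}$,
\begin{equation}\label{eq.step}
G_{\bw}(x\re m)\cdot\bigl(w_m[\lambda_m]\bigr)[x(\ell_i)]
=G_{\bw}(x\re m)\cdot w_m[x(m)].
\end{equation}
If $\lambda_m=1$, this holds because $x(m)=x(\ell_i)$, by Lemma
\ref{lem.diary}(ii). Otherwise $w_m[\lambda_m]$ contains no variable, so the
second substitution has no effect. In this case $x(m)\in\{0,2\}$, and since
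$x\re m$ does not split, $G_{\bw}(x\re m)\in\lambda_m$ iff $x(m)=2$. The letters
$\lambda_m$ and $x(m)$ therefore act identically on all extensions of
$G_{\bw}(x\re m)$, which proves \eqref{eq.step}.

The right side of \eqref{eq.step} is $G_{\bw}(x\re(m+1))$. Applying
\eqref{eq.step} for $m=0,\dots,\ell_j-1$ in turn, and recalling that
$x(\ell_0)=1$, we get
\[
G_{\bw}(x)=\emp\cdot v_0[x(\ell_0)]\cdots v_{j-1}[x(\ell_{j-1})]
=G_{\bv}(1\pi(x)).
\]
Finally, $v_j$ begins with $w_{\ell_j}$, so $v_j^\circ=w_{\ell_j}^\circ$. Hence
$F_{\bw}(x)=F_{\bv}(1\pi(x))$.
\end{proof}

\begin{thm}\label{thm.diaries}
For every finite coloring $\chi$ of the $n$-element chains of $\Psi$, there is
an embedding $F:\Psi\to\Psi$ such that, for sparse $n$-element chains $C$, the
color $\chi(F[C])$ depends only on $D(C)$.
\end{thm}

\begin{proof}
Extend $\chi$ arbitrarily to a finite coloring of all finite subsets of $\bT$.
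Color each $4n$-tuple $\bv$ of variable words by
\[
\gamma(\bv)=\bigl\langle\chi(F_{\bv}[1D]):D\text{ is a diary with $n$
elements}\bigr\rangle .
\]
By Observation \ref{obs.finite}, $\gamma$ is well defined and takes finitely many
values. Let $\bw$ be given by Theorem \ref{thm.words}. By Lemma
\ref{lem.factor}, $\chi(F_{\bw}[C])$ is the entry at $D(C)$ of the common color
of the $4n$-reductions of $\bw$. So $F=F_{\bw}$ is as required.
\end{proof}

\section{The Main Theorem}\label{sec.main}

\subsection{Proof of the Main Theorem}

The pattern in the next lemma, two splitting nodes followed by a coding node, is
the one used in \cite[Lemma 5.1]{CDW}.

\begin{lem}\label{lem.sparse}
There is a sparse copy $A$ of $\Psi$.
\end{lem}

\begin{proof}
List $\bT$ as $t_0,t_1,\dots$ in order of nondecreasing length. Define $G$
recursively, with $|G(t_i)|=3i+1$, by $G(\emp)=1$ and
\[
G(t0)=G(t)\,000\,0\cdots0,\quad
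G(t1)=G(t)\,021\,0\cdots0,\quad
G(t2)=G(t)\,200\,0\cdots0,
\]
where the final zeros, possibly none, make up the required length. By Lemma
\ref{lem.emb} with $u=02$, the set $A=\{G(t)02:t\in\bT\}$ is a copy of $\Psi$.

Clearly (S1) holds. The tree $\widehat A$ consists of the initial segments of
the nodes $G(t)$. Its active nodes are the root and the nodes $G(t_i)$,
$G(t_i)0$, $G(t_i)02$, of lengths $3i+1$, $3i+2$, $3i+3$. This gives (S2). Only
the root and the members of $A$ can be continued by $1$. They have no other
continuation, because $G(t)02\sse G(s)$ implies $t1\sse s$. This gives (S3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Given a finite coloring of the $n$-element chains, take $F$ from Theorem
\ref{thm.diaries} and $A$ from Lemma \ref{lem.sparse}. Then $F[A]$ is a copy of
$\Psi$. Each of its $n$-element chains is $F[C]$ for a sparse chain $C\sse A$,
and its color is determined by the diary $D(C)$. So at most $\delta_n$ colors
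occur in $F[A]$, and $\delta_n<\infty$ by Observation \ref{obs.finite}.
\end{proof}

\subsection{Chains of length two and exactness of the bound}

Every diary arises uniquely from one without levels of type (d) by inserting
such levels. One may be inserted after each level of type (a) or (b) that lies
strictly below the end of the leftmost branch. For $n=2$, the diaries without
levels of type (d) are $\{\emp,1\}$, $\{0,20\}$, and $\{00,2\}$, with zero, one,
and two places for an insertion. Hence $\delta_2=1+2+4=7$, the value found in
\cite{CDW,CEW}.

We now show that no diary can be avoided. The argument extends that of
\cite{CEW} for $n=2$, from which (L3) below is adapted.

\begin{prop}\label{prop.exact}
If $Y$ is a sparse copy of $\Psi$ and $D$ is a diary, then $D=D(C)$ for some
chain $C\sse Y$.
\end{prop}

\begin{proof}
Let $R(t)$ be the chain of straight extensions of $t$ that lie in $Y$. Call $t$
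\emph{large} if $R(t)$ contains a copy of $\bQ$. We need three facts.
\begin{enumerate}
\item[(L1)] A large node has large straight extensions of every greater length.
\item[(L2)] A large node has a straight extension $s$ with $s0$ and $s2$ large.
\item[(L3)] If $y\in Y$, then $y1$ has a large extension.
\end{enumerate}
Fact (L1) holds because in any finite partition of $\bQ$ some piece contains a
copy of $\bQ$. For (L2), let $s$ be the longest common initial segment of a copy
$Q\sse R(t)$ of $\bQ$. Since $s$ is longest and $Q$ has no endpoints, $Q$ meets
both $R(s2)$ and $R(s0)$. These intersections are an initial and a final segment
of $Q$, so each contains a copy of $\bQ$. For (L3), note that $Y$ meets both
cones at $y$, so $y1\sse y'$ for some $y'\in Y$. The interval of $Y$ between $y$
and $y'$ is a copy of $\bQ$ covered by the finitely many sets $R(t)$ with
$y1\sse t\sse y'$, so one of these $t$ is large.

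We choose large nodes $r(d)$ for $d\in\widehat D$, level by level, so that those
of one level are distinct and of equal length. Start with any large
$r(\emp)\ne\emp$. Let $d_j$ be the active node on level $j$ of $\widehat D$.
Choose a straight extension $e_j$ of $r(d_j)$, as in (L2) if $d_j$ has type (a),
and belonging to $Y$ otherwise. In type (a), assign $e_j0$ and $e_j2$ to $d_j0$
and $d_j2$. In types (c) and (d), assign to $d_j1$ a large extension of $e_j1$.
For every other $d$ on level $j$, assign $r(d)$ to $d0$. By (L1), the assigned
nodes have large straight extensions of a common length greater than $|e_j|$.
These are the values of $r$ on level $j+1$.

Let $C=\{e_j:d_j\in D\}\sse Y$. In $\widehat C$, the digit $1$ occurs only along
the leftmost branch. By Observation \ref{obs.meet}, every member of $C$ is
$\preceq$ the end of that branch, so $C$ is a chain. Each $e_j$ has the type of
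$d_j$, and no other node has type (a), (b), or (c). Any other node of type (d)
lies below $e_0$, or has length strictly between $|e_j|$ and $|e_{j+1}|$ for some
$e_j$ of type (c) or (d). By Definition \ref{def.diary}(3), the critical levels
of $C$ are therefore $0,|e_0|,|e_1|,\dots$. On these levels, $e_j$ continues by
the same digits as $d_j$, and all other nodes continue by $0$, by (S2). Hence
$D(C)=D$.
\end{proof}

Coloring the $n$-element chains of $A\cong\Psi$ by their diaries, we obtain the
following.

\begin{cor}
The big Ramsey degree of an $n$-element chain in $\Psi$ equals $\delta_n$.
\end{cor}

\subsection{Further directions}

The upper bound uses the hypothesis that $C$ is a chain only through Lemma
\ref{lem.diary}, where it puts all changes of ray on one branch. Along two
incomparable points the $1$'s can alternate arbitrarily often, and no bounded
number of variable words suffices. This is the oscillation exploited in
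\cite{CEW}. It is natural to ask whether variable words also give the degrees of
chains in pseudotrees with more than two cones at a point, which are not treated
here.

\end{document}
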